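\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\addvspace{\medskipamount}\par\noindent{\it #1}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Galileo meets Villani}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Villani's theorem on the exponential convergence in $H^1$ of the kinetic Fokker-Planck semigroup, under the full assumption $|\nabla^2V|\le c(1+|\nabla V|)$. The solution is compared with its own translate in a moving frame, and one energy estimate for the difference replaces the modified norm. There are no parameters to tune and no second derivatives to bound, and the equation does not have to be regularized.
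\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the long time behavior of the semigroup $P_t$ generated on $\R^{2n}$ by
\[
L=\Delta_v-v\cdot\nabla_v+\nabla V(x)\cdot\nabla_v-v\cdot\nabla_x .
\]
If $\mu$ is the invariant measure, the $L^2(\mu)$ norm of $h=P_tf$ is dissipated through $\nabla_vh$ only, whereas the Poincar\'e inequality for $\mu$ involves the whole gradient. Villani \cite{Villani} proved that this inequality nevertheless forces exponential convergence in $H^1(\mu)$, provided that $|\nabla^2V|\le c(1+|\nabla V|)$. Earlier results, obtained by spectral methods, are due to H\'erau and Nier \cite{HerauNier} and Helffer and Nier \cite{HelfferNier}.

\medskip

Villani's proof, which has a precursor in the work of Talay \cite{Talay}, differentiates the modified norm
\[
\|h\|^2+a_1\|\nabla_vh\|^2+2a_2\langle\nabla_vh,\nabla_xh\rangle+a_3\|\nabla_xh\|^2 .
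\]
The result is bounded by a quadratic form in the norms of $\nabla_vh$, $\nabla_xh$, $\nabla_v^2h$ and $\nabla_x\nabla_vh$, and the $a_i$ are adjusted to give this form a sign. Baudoin \cite{Baudoin} reorganizes the computation as a $\Gamma_2$ calculus for $\nabla_v$ and a second gradient $\alpha\nabla_x+\beta\nabla_v$. His argument is pointwise when $\nabla^2V$ is bounded. In the general case, the second derivatives and the adjustment of parameters are again needed. In both proofs one must also justify the computation for $P_tf$, whose derivatives are not known in advance to be square integrable.

\medskip

Other methods work in $L^2(\mu)$. Dolbeault, Mouhot and Schmeiser \cite{DMS} modify the $L^2$ norm, and Fan, Li and Lu \cite{FLL} recently obtained sharp rates in this way. Albritton, Armstrong, Mourrat and Novack \cite{AAMN} and Cao, Lu and Wang \cite{CLW} use space-time Poincar\'e inequalities. These methods rest on regularity estimates for an auxiliary elliptic or divergence equation, and a separate gradient bound is required to reach $H^1(\mu)$.

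\medskip

Our proof estimates a single derivative, whose direction moves with time. For an arbitrary smooth function $\phi(t)$, put $Z_t=\phi(t)\nabla_x+\phi'(t)\nabla_v$. Then
\begin{equation}\label{commutator}
(\partial_t-L)Z_th=\big((\phi''-\phi')\,\mathbf{Id}+\phi\nabla^2V\big)\nabla_vh .
\end{equation}
The matrix on the right does not depend on $v$. In the energy estimate for $Z_th$ we can therefore integrate by parts in $v$, so that \emph{the Hessian multiplies $h$ instead of $\nabla_vh$}. This has two effects. First, the estimate closes by Gronwall's lemma for every $\phi$, without second derivatives and without any smallness condition. Second, its right-hand side is finite from the start, because $h$ is bounded. Writing $Z_th$ as a limit of difference quotients is then all the justification that is needed. The choices $\phi=t^2$ and $\phi=t^3$ give
\begin{equation}\label{reverse}
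\|\nabla P_1f\|^2\le A\big(\|f\|^2-\|P_1f\|^2\big),
\end{equation}
and the Poincar\'e inequality turns this at once into a strict contraction.

\medskip

Several ingredients come from earlier work. The closest idea is that of Guillin and Wang \cite{GW}, who shift the diffusion along a curve and its velocity in order to derive a Bismut formula. When $\nabla^2V$ is unbounded, their general gradient bound carries a Lyapunov function as a weight. Moving frames also appear in the maximum principle approach of Porretta and Redaelli \cite{PR} for Lipschitz drifts. Recovering $\nabla_x$ and $\nabla_v$ from two fields $Z_t$, with $\phi$ a power of $t$, is a device of Chen, Li and Xu \cite{CLX} for the Boltzmann equation. Deducing decay from the dissipation over a time interval is the strategy of \cite{AAMN}, and Lemma \ref{weight} is Villani's. Finally, a bound of the type \eqref{reverse} appears in recent work of Sun \cite{Sun}, where it is obtained by the energy method of H\'erau \cite{Herau} and Villani together with an elliptic regularization. What we contribute is the direct proof of such a bound, given in Proposition \ref{key}.

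\section{Exponential convergence for the kinetic Fokker-Planck equation}

Let $V$ be a smooth function on $\R^n$, normalized so that
\[
d\mu=e^{-V(x)-|v|^2/2}\,dx\,dv
\]
is a probability measure. We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\nabla=(\nabla_x,\nabla_v)$. The space $H^1(\mu)$ has the norm $\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$. By truncation and mollification, $C_0^\infty(\R^{2n})$ is dense in it. The formal adjoint of $L$ in $L^2(\mu)$ is
\[
L^*=\Delta_v-v\cdot\nabla_v-\nabla V\cdot\nabla_v+v\cdot\nabla_x .
\]

The semigroup $P_t$ is that of the diffusion
\[
dx_t=-v_t\,dt,\qquad dv_t=(\nabla V(x_t)-v_t)\,dt+\sqrt2\,dB_t ,
\]
and it acts by contractions on $L^2(\mu)$. Call a function on $[0,T]\times\R^{2n}$ \emph{regular} if it is bounded, continuous, and smooth for $t>0$. No bound on its derivatives is required. We use the classical fact that, for $f\in C_0^\infty(\R^{2n})$, the function $h_t=P_tf$ is a regular solution of
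\[
\partial_th=Lh ,
\]
the smoothness being given by H\"ormander's theorem \cite{Hormander}. We also use the Gaussian Poincar\'e inequality in the form
\begin{equation}\label{gauss}
\|g-\Pi g\|\le\|\nabla_vg\|,\qquad \Pi g(x)=\int_{\R^n}g(x,v)\,d\gamma(v),
\end{equation}
where $\gamma$ is the standard Gaussian measure. Here is the statement to be proved.

\begin{theorem}[Villani \cite{Villani}, Theorem 35; Theorem 2.1 in \cite{Baudoin}]\label{main}
Suppose that, for some $c>0$,
\begin{equation}\label{hyp}
|\nabla^2V|\le cW,\qquad\text{where } W=1+|\nabla V| ,
\end{equation}
and that, for some $\kappa>0$, every $f\in H^1(\mu)$ of mean zero satisfies $\kappa\|f\|^2\le\|\nabla f\|^2$. Then there are $C,\lambda>0$, depending only on $n,c,\kappa$, such that for all such $f$ and all $t\ge0$,
\[
\|P_tf\|_{H^1}^2\le Ce^{-\lambda t}\|f\|_{H^1}^2 .
\]
\end{theorem}

Assumption \eqref{hyp} is in force from now on. Section 2.1 contains two lemmas, both proved by integration by parts. The translation argument is in Section 2.2, and the theorem follows in Section 2.3. Section 2.4 is not part of the proof. It shows that \eqref{commutator} also yields the explicit rate found in \cite{Baudoin} for a bounded Hessian. We do not discuss the entropic and Wasserstein results of that paper.

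\subsection{Energy estimates for the kinetic Fokker-Planck equation}

We begin with Villani's weighted inequality, from the appendix of \cite{Villani}, and recall its proof.

\begin{lemma}\label{weight}
We have $W\in L^2(\mu)$ and, for $g\in H^1(\mu)$,
\[
\|W(g-\Pi g)\|\le(2+2nc)\|\nabla_vg\|+4\|\nabla_xg\| .
\]
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\R^{2n})$, an integration by parts in $x$ gives
\[
\int|\nabla V|^2u^2\,d\mu=\int\big(u^2\Delta V+2u\,\nabla V\cdot\nabla_xu\big)\,d\mu .
\]
Since $W^2\le2W+2|\nabla V|^2$ and $|\Delta V|\le ncW$, the Cauchy-Schwarz inequality yields
\[
\|Wu\|\le(2+2nc)\|u\|+4\|\nabla_xu\| .
\]
This extends to $u\in H^1(\mu)$ by density and Fatou's lemma. For the first claim take $u=1$. For the second take $u=g-\Pi g$, and use \eqref{gauss} and the fact that $\Pi$ is an orthogonal projection commuting with $\nabla_x$.
\end{proof}

The next lemma is the usual energy estimate. We need it for bounded functions only.

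\begin{lemma}\label{energy}
\begin{itemize}
\item[(i)] If $f\in C_0^\infty(\R^{2n})$ and $h_t=P_tf$, then $\int h_t\,d\mu=\int f\,d\mu$ and
\[
2\int_0^t\|\nabla_vh_s\|^2\,ds=\|f\|^2-\|h_t\|^2 .
\]
\item[(ii)] Let $r$ be a regular solution of $(\partial_t-L)r=b\cdot\nabla_vg$, where $b$ and $g$ are continuous, $g$ is smooth in $v$, and $b=b(t,x)$ does not depend on $v$. Then
\[
\|r_t\|^2\le e^t\Big(\|r_0\|^2+\int_0^t\|g_sb_s\|^2\,ds\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_k=\chi(\cdot/k)$, where $\chi\in C_0^\infty(\R^{2n})$ is radially nonincreasing and equal to $1$ near the origin. Then $|L^*\chi_k|$ is at most a constant times $(W+|v|)/k$, and $W+|v|$ is integrable. Hence, for every regular $u$ and uniformly in $t$,
\begin{equation}\label{cutoff}
\frac{d}{dt}\int\chi_ku\,d\mu=\int\chi_k\,(\partial_t-L)u\,d\mu+O(1/k).
\end{equation}
To get (i), take $u=h$ and $u=h^2$, note that $(\partial_t-L)h^2=-2|\nabla_vh|^2$, integrate in time and let $k\to\infty$.

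For (ii), fix $(t,x)$ and put $\psi=\chi_kr$. Gaussian integration by parts gives
\[
\int\big((b\cdot v)\psi-b\cdot\nabla_v\psi\big)^2d\gamma=\int\big(|b|^2\psi^2+(b\cdot\nabla_v\psi)^2\big)\,d\gamma ,
\]
and consequently
\[
2\int\psi\,b\cdot\nabla_vg\,d\gamma=2\int g\,\big((b\cdot v)\psi-b\cdot\nabla_v\psi\big)\,d\gamma
\le\int\big(g^2|b|^2+\psi^2+|\nabla_v\psi|^2\big)\,d\gamma .
\]
Here $\psi^2\le\chi_kr^2$ and $|\nabla_v\psi|^2\le2\chi_k|\nabla_vr|^2+O(1/k)$. Since $(\partial_t-L)r^2=2r\,b\cdot\nabla_vg-2|\nabla_vr|^2$, the terms in $\nabla_vr$ cancel when we take $u=r^2$ in \eqref{cutoff}, and
\[
\frac{d}{dt}\int\chi_kr^2\,d\mu\le\int\chi_kr^2\,d\mu+\|g_tb_t\|^2+O(1/k).
\]
Integrate this inequality and let $k\to\infty$.
\end{proof}

\subsection{Gradient bounds}

We come to the main step. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $n$, $c$ and $\phi$.

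\begin{proposition}\label{key}
Let $\phi:[0,1]\to\R$ be smooth and let $Z_t=\phi(t)\nabla_x+\phi'(t)\nabla_v$. For $f\in C_0^\infty(\R^{2n})$ and $0\le t\le1$,
\[
\|Z_tP_tf\|^2\lesssim\|Z_0f\|^2+\|f\|^2-\|P_tf\|^2 .
\]
\end{proposition}

\begin{proof}
Let $h_t=P_tf$. Fix a coordinate vector $e_j$ of $\R^n$ and $0<\eps\le1$, and look at $h$ in a moving frame:
\[
h^\eps(t,x,v)=h\big(t,\ x+\eps\phi(t)e_j,\ v+\eps\phi'(t)e_j\big).
\]
When the chain rule is applied, the terms $\eps\phi'\partial_{x_j}h^\eps$ coming from $\partial_t$ and from $v\cdot\nabla_x$ cancel. What remains is
\[
(\partial_t-L)h^\eps=\eps\,b\cdot\nabla_vh^\eps,\qquad
b=(\phi''-\phi')e_j+\frac{\nabla V(x+\eps\phi e_j)-\nabla V(x)}{\eps}.
\]
Integrating \eqref{hyp} along a segment gives $|\nabla V(x+y)-\nabla V(x)|\le(e^{c|y|}-1)W(x)$, so that $|b|\lesssim1+|\phi|W$.

Since $\Pi h$ does not depend on $v$, Lemma \ref{energy}(ii) applies to
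\[
r=\frac{h^\eps-h}{\eps},\qquad g=h^\eps-\Pi h .
\]
As $\eps\to0$, the function $r_t$ tends pointwise to the $j$th component of $Z_th_t$, while $r_0$ and $g$ stay uniformly bounded. We use Fatou's lemma on the left and, since $W\in L^2(\mu)$, dominated convergence on the right. Summing over $j$, we obtain
\begin{equation}\label{limit}
\|Z_th_t\|^2\lesssim\|Z_0f\|^2+\int_0^t\big\|(1+|\phi(s)|W)(h_s-\Pi h_s)\big\|^2\,ds .
\end{equation}
In particular $\|Z_th_t\|$ is bounded on $[0,1]$, because $h$ is bounded.

Now $\phi(s)\nabla_xh_s=Z_sh_s-\phi'(s)\nabla_vh_s$. By Lemma \ref{energy}(i), it follows that $\phi(s)h_s\in H^1(\mu)$ for almost every $s$. Applying \eqref{gauss} to $h_s$ and Lemma \ref{weight} to $\phi(s)h_s$, we deduce from \eqref{limit} that
\[
\|Z_th_t\|^2\lesssim\|Z_0f\|^2+\int_0^t\|\nabla_vh_s\|^2\,ds+\int_0^t\|Z_sh_s\|^2\,ds .
\]
Gronwall's lemma removes the last integral, and Lemma \ref{energy}(i) evaluates the other one.
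\end{proof}

\subsection{Convergence in $H^1$}

It remains to take $\phi=1,t,t^2,t^3$.

\begin{proof}[Proof of Theorem \ref{main}]
For $\phi=1$ and $\phi=t$, the fields $Z_t$ are $\nabla_x$ and $t\nabla_x+\nabla_v$. For $\phi=t^2$ and $\phi=t^3$ we have $Z_0=0$, and the fields $Z_1$ are $\nabla_x+2\nabla_v$ and $\nabla_x+3\nabla_v$. Each pair controls the full gradient, so Proposition \ref{key} provides $A=A(n,c)$ such that
\begin{align}
\|\nabla P_tf\|^2&\le A\|f\|_{H^1}^2\qquad(0\le t\le1),\label{short}\\
\|\nabla P_1f\|^2&\le A\big(\|f\|^2-\|P_1f\|^2\big).\label{one}
\end{align}
By density, $P_t$ is bounded on $H^1(\mu)$ and preserves the mean, and both inequalities hold for all $f\in H^1(\mu)$.

Let $f$ have mean zero. The Poincar\'e inequality and \eqref{one} give $\kappa\|P_1f\|^2\le A(\|f\|^2-\|P_1f\|^2)$, that is,
\[
\|P_1f\|^2\le e^{-\lambda}\|f\|^2,\qquad\lambda=\ln(1+\kappa/A).
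\]
By iteration, $\|P_tf\|^2\le e^{-\lambda(t-1)}\|f\|^2$ for all $t\ge0$. For $t\ge1$, inequality \eqref{one} applied to $P_{t-1}f$ then yields $\|\nabla P_tf\|^2\le Ae^{-\lambda(t-2)}\|f\|^2$. For $t\le1$ we have \eqref{short}. The theorem follows with $C=(1+A)e^{2\lambda}$.
\end{proof}

\begin{remark}
Inequality \eqref{one} extends by density to $f\in L^2(\mu)$. The same proof thus gives exponential convergence in $L^2(\mu)$, and in $H^1(\mu)$ for $t\ge1$, when the initial datum is only square integrable.
\end{remark}

\subsection{Explicit rates when the Hessian is bounded}

We made no attempt above to get a good value of $\lambda$. When
\[
m=\sup_x|\mathbf{Id}-2\nabla^2V(x)|<\infty ,
\]
the explicit estimate of \cite[Section 2.3]{Baudoin} corresponds to one particular frame, which moves like a damped oscillator. Put $D=2\nabla_x+(1+i)\nabla_v$. For real $f$,
\[
|Df|^2=|2\nabla_xf+\nabla_vf|^2+|\nabla_vf|^2
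\]
is the form denoted by $\Gamma(f)+\Gamma^Z(f)$ in that paper. The proof below is Baudoin's, with \eqref{commutator} in place of the $\Gamma_2$ computations.

\begin{proposition}[Baudoin \cite{Baudoin}]
Let $\kappa'>0$ be such that $\kappa'\|f\|^2\le\|Df\|^2$ for every $f\in H^1(\mu)$ of mean zero. Let $0<\eta<\frac12$ and $K$ satisfy $(1-2\eta)(1+2K)\ge m^2$, and put $a=\max(\eta+K,0)$. For such $f$, the quantity $E(t)=a\|P_tf\|^2+\|DP_tf\|^2$ satisfies
\[
E(t)\le e^{-\lambda t}E(0),\qquad\lambda=\frac{2\eta\kappa'}{\kappa'+a}.
\]
\end{proposition}

\begin{proof}
Since $P_t$ is bounded on $H^1(\mu)$, we may take $f\in C_0^\infty(\R^{2n})$. Let $h_t=P_tf$. The drift is globally Lipschitz, so differentiating the diffusion with respect to its starting point shows that $\nabla h$ is regular on every interval $[0,T]$.

Identity \eqref{commutator} is the derivative at $\eps=0$ of the equation for $h^\eps$. It is linear in $\phi$, so we may take $\phi=2e^{(1+i)t/2}$, for which $\phi''-\phi'=-\phi/2$. This gives
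\[
\Big(\partial_t-L+\frac{1+i}{2}\Big)Dh=(2\nabla^2V-\mathbf{Id})\nabla_vh .
\]
Using $2m\,pq\le(1-2\eta)p^2+(1+2K)q^2$, we obtain
\[
(\partial_t-L)|Dh|^2\le-|Dh|^2+2m\,|\mathrm{Re}\,Dh|\,|\nabla_vh|\le-2\eta|Dh|^2+2a|\nabla_vh|^2 .
\]
Hence $(\partial_t-L)(ah^2+|Dh|^2)\le-2\eta|Dh|^2$. By \eqref{cutoff} and the assumed Poincar\'e inequality, the continuous function $E$ satisfies $E'\le-2\eta\|Dh\|^2\le-\lambda E$ in the sense of distributions.
\end{proof}

\end{document}
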